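# A closed-graph proof of the Bédos–Conti multiplier theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bédos and Conti proved that every coefficient of an equivariant representation of a twisted C\*-dynamical system is a completely bounded multiplier of the reduced crossed product. Their proof rests on a Hilbert-module version of Fell's absorption principle, and a later route uses transference to Schur multipliers. We show that neither is needed. The theorem follows, with the same constants, from the fact that an element of the reduced crossed product is determined by its Fourier coefficients.

## 1. The theorem

Hilbert modules are right modules, inner products are linear in the second variable, and $\mathcal L(X)$ is the C\*-algebra of adjointable operators on $X$.

Let $A$ be a unital C\*-algebra and $G$ a discrete group. Let $\Sigma=(A,G,\alpha,\sigma)$ be a twisted system. Thus $\alpha_g\in\operatorname{Aut}(A)$, each $\sigma(g,h)\in A$ is unitary, $\sigma(g,e)=\sigma(e,g)=1$, and
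$$
\alpha_g\alpha_h=\operatorname{Ad}(\sigma(g,h))\,\alpha_{gh},\qquad
\sigma(g,h)\sigma(gh,k)=\alpha_g(\sigma(h,k))\,\sigma(g,hk).
$$
No separability or countability is assumed.

The reduced crossed product $B=C_r^*(\Sigma)$ acts on the standard Hilbert $A$-module with orthonormal basis $(\delta_t)_{t\in G}$. It is the closed linear span of the operators $au_g$, for $a\in A$ and $g\in G$, given by
$$
au_g\,\delta_t=\delta_{gt}\cdot\alpha_{gt}^{-1}\big(a\,\sigma(g,t)\big). \tag{1}
$$
It contains $A$ as a unital subalgebra, and the $u_g$ are unitaries satisfying
$$
u_g\,a=\alpha_g(a)\,u_g,\qquad u_gu_h=\sigma(g,h)\,u_{gh}. \tag{2}
$$

An *equivariant representation* of $\Sigma$ on a Hilbert $A$-module $X$ consists of a unital \*-homomorphism $\rho:A\to\mathcal L(X)$ and bounded invertible $\mathbb C$-linear maps $v_g:X\to X$ such that

- (i) $v_g\,\rho(a)=\rho(\alpha_g(a))\,v_g$;
- (ii) $v_gv_hz=\big(\rho(\sigma(g,h))\,v_{gh}z\big)\cdot\sigma(g,h)^*$;
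- (iii) $\langle v_gz,v_gz'\rangle=\alpha_g(\langle z,z'\rangle)$;
- (iv) $v_g(z\cdot a)=(v_gz)\cdot\alpha_g(a)$.

The following is the main multiplier theorem of [2]. It underlies the Fejér theorem [2, Theorem 5.8] and the theory of the Fourier–Stieltjes algebra of $\Sigma$ in [3].

**Theorem** (Bédos–Conti [2, Theorem 4.8]). *Let $(\rho,v)$ be an equivariant representation of $\Sigma$ on $X$, and let $x,y\in X$. There is a unique bounded linear map $M:B\to B$ with*
$$
M(au_g)=\langle x,\rho(a)v_gy\rangle\,u_g\qquad(a\in A,\ g\in G).
$$
*It is completely bounded, with $\|M\|_{cb}\le\|x\|\,\|y\|$. If $x=y$, then $M$ is completely positive and $\|M\|=\|M\|_{cb}=\|x\|^2$.*

## 2. Earlier proofs, and what is new

On finite sums, $M$ is a compression of the product representation $au_g\mapsto\rho(a)v_g\otimes u_g$. The difficulty is continuity in the *reduced* norm. I know of two earlier ways to obtain it.

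**Fell absorption.** For groups, this is the method of de Cannière and Haagerup [6]. After forming the product representation of [1, §4], the proof in [2] takes three further steps:

1. It constructs a unitary from the tensor product module onto $X\otimes\ell^2(G)$ [2, Lemma 4.9].
2. It computes that this unitary carries the product representation to the regular representation induced from $\rho$ [2, Theorem 4.10].
3. It uses a second tensor product and a second unitary, taken from [1], to see that this induced representation factors through $B$.

Buss, Kwaśniewski, McKee and Skalski [5] extend the theorem to twisted actions of étale groupoids, again through an absorption theorem.

**Schur multipliers.** For trivial $\sigma$, the theorem can be deduced from the factorization and transference theorems of McKee, Todorov and Turowska [11, Theorems 2.6 and 3.8]. The discrete version, due to these authors and Skalski [12, §2], gives the shortest earlier route I know. One realizes $X$ by Hilbert space operators, writes elements of $B$ as $G\times G$ matrices, and factorizes the transferred kernel as $a\mapsto\langle v_s^{-1}x,\rho(a)v_t^{-1}y\rangle$. One then amplifies $\rho$ to infinite matrices, compresses by two diagonal operators, and identifies the result with $M$. This is essentially the absorption computation, done entry by entry.

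For Fell bundles, He [9] develops transference, and [4, Appendix A] treats completely positive maps.

**What is new.** The contribution here is the proof. We keep the product representation and verify it from scratch. We replace steps 1–3 by one observation:

> The closure of the graph of the product representation is a C\*-algebra. By uniqueness of Fourier coefficients, it is still a graph.

Continuity is then automatic. The proof needs no induced representation, intertwining unitary, kernel factorization, infinite amplification or full crossed product. The cocycle costs one cancellation $\sigma^*\sigma=1$.

The ingredients are familiar. Closed-graph arguments for Fourier multipliers are classical. The observation above is also related to the standard use of a faithful conditional expectation to pass from full to reduced algebras, as in Exel [7, §3] and [8, §4]. To my knowledge, it has not been used to prove this theorem.

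## 3. The proof

We use two textbook facts.

**(A)** A \*-homomorphism between C\*-algebras is contractive, and an injective one is isometric [13, Theorems 2.1.7 and 3.1.5].

**(B)** The interior tensor product $Y=X\otimes_AB$ is a Hilbert $B$-module, densely spanned by vectors $z\otimes b=(z\otimes1)\cdot b$, with
$$
z\cdot a\otimes b=z\otimes ab,\qquad
\langle z\otimes b,z'\otimes b'\rangle=b^*\langle z,z'\rangle\,b'.
$$
The formula $\pi(a)(z\otimes b)=\rho(a)z\otimes b$ defines a unital \*-homomorphism $\pi:A\to\mathcal L(Y)$ [10, Chapter 4].

### Step 0. Uniqueness of Fourier coefficients

We recall this standard fact with its proof. The Fourier coefficients of $b\in B$ are $E_g(b)=\alpha_g(\langle\delta_g,b\,\delta_e\rangle)$. Each $E_g:B\to A$ is a linear contraction. By (1), $E_g(au_h)$ is $a$ if $h=g$ and $0$ otherwise. By (1), linearity and continuity,
$$
\langle\delta_{gt},b\,\delta_t\rangle=\alpha_{gt}^{-1}\big(E_g(b)\,\sigma(g,t)\big).
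$$
Hence $b=0$ whenever $E_g(b)=0$ for all $g$.

### Step 1. The product representation

Put $U_g(z\otimes b)=v_gz\otimes u_gb$. By (iii) and (2),
$$
\langle v_gz\otimes u_gb,\;v_gz'\otimes u_gb'\rangle
=b^*u_g^*\,\alpha_g(\langle z,z'\rangle)\,u_gb'
=\langle z\otimes b,z'\otimes b'\rangle .
$$
So $U_g$ extends to a well-defined linear map on $Y$ that preserves inner products. Its range contains every elementary tensor, so it is a unitary in $\mathcal L(Y)$.

By (i), $U_g\pi(a)=\pi(\alpha_g(a))U_g$. By (ii) and (2), writing $s=\sigma(g,h)$,
$$
U_gU_h(z\otimes b)=(\rho(s)v_{gh}z)\cdot s^*\otimes s\,u_{gh}b=\pi(s)U_{gh}(z\otimes b).
$$
Thus $\pi(a)$ and $U_g$ satisfy the relations (2). Also, for all $z,z'\in X$,
$$
\big\langle z\otimes1,\;\pi(a)U_h(z'\otimes1)\big\rangle=\langle z,\rho(a)v_hz'\rangle\,u_h. \tag{3}
$$

### Step 2. The graph

Let
$$
D=\overline{\operatorname{span}}\,\big\{\big(au_h,\ \pi(a)U_h\big):a\in A,\ h\in G\big\}\ \subseteq\ B\oplus\mathcal L(Y).
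$$
Both coordinates satisfy (2), and hence also its consequences $u_e=1$ and $u_h^*=\sigma(h^{-1},h)^*u_{h^{-1}}$. So the span is closed under products and adjoints, and $D$ is a C\*-algebra containing $(1,1)$.

For $(b,S)\in D$, $z,z'\in X$ and $g\in G$, we have
$$
E_g\big(\langle z\otimes1,\;S(z'\otimes1)\rangle\big)=\big\langle z,\;\rho(E_g(b))\,v_gz'\big\rangle. \tag{4}
$$
Indeed, both sides are linear and continuous in $(b,S)$, and they agree on the spanning pairs by (3).

Suppose $(0,S)\in D$. By (4) and Step 0, $\langle z\otimes1,S(z'\otimes1)\rangle=0$ for all $z,z'\in X$. The vectors $z\otimes1$ generate $Y$ as a Hilbert $B$-module, so $S=0$.

The first coordinate projection $D\to B$ is therefore an injective \*-homomorphism with dense range. By (A), it is an isomorphism. Hence $D$ is the graph of a unital \*-homomorphism
$$
\Pi:B\to\mathcal L(Y),\qquad \Pi(au_h)=\pi(a)U_h .
$$

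### Step 3. Compression

For $z\in X$, define $V_z:B\to Y$ by $V_zb=z\otimes b$. It has adjoint $\zeta\mapsto\langle z\otimes1,\zeta\rangle$. Identifying $\mathcal L(B)$ with $B$, we have $V_z^*V_z=\langle z,z\rangle$, so $\|V_z\|=\|z\|$. Set
$$
M(b)=V_x^*\,\Pi(b)\,V_y=\langle x\otimes1,\;\Pi(b)(y\otimes1)\rangle .
$$
By (3), $M$ has the required values on the $au_g$, and these determine it by density.

Since $\Pi$ is a \*-homomorphism, $\|M\|_{cb}\le\|V_x\|\,\|V_y\|=\|x\|\,\|y\|$, and $M$ is completely positive when $x=y$. In that case $M(1)=\langle x,x\rangle$, so
$$
\|x\|^2\le\|M\|\le\|M\|_{cb}\le\|x\|^2 .\qquad\blacksquare
$$

## 4. The Fejér theorem

The proof of the Theorem is complete. This section derives its principal application, [2, Theorem 5.8], so that this too is independent of absorption. The deductions follow the standard lines of [2] and [7].

The system $\Sigma$ has the *weak approximation property* if there are an equivariant representation $(\rho,v)$ on some $X$ and nets $(\xi_i),(\eta_i)$ of finitely supported functions in $X^G=X\otimes\ell^2(G)$ such that $K=\sup_i\|\xi_i\|\,\|\eta_i\|<\infty$ and
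$$
T^i_g(a):=\sum_{h\in G}\big\langle\xi_i(h),\,\rho(a)v_g\eta_i(g^{-1}h)\big\rangle\longrightarrow a
\qquad(a\in A,\ g\in G).
$$
It has the *approximation property* if one can take $X=A$, with $\rho$ left multiplication and $v=\alpha$. It has the *half-central weak approximation property* if one of the two nets can be chosen with values in
$$
\{z\in X:\rho(a)z=z\cdot a\text{ for all }a\in A\}.
$$

Ideals are closed and two-sided. For an $\alpha$-invariant ideal $J$ of $A$, let $\langle J\rangle$ be the ideal of $B$ that it generates, and let $\Sigma/J$ be the quotient system on $A/J$.

**Corollary.** *Suppose $\Sigma$ has the weak approximation property.*

*(a) The maps $M_i(b)=\sum_gT^i_g(E_g(b))\,u_g$ are given by finite sums and satisfy $\|M_i\|_{cb}\le K$. For every $b\in B$, $M_i(b)\to b$ in norm.*

*(b) $B$ is exact if and only if $A$ is exact.*

*(c) Suppose $\Sigma$ has the approximation property or the half-central weak approximation property. Then, for every invariant ideal $J$, the canonical map $B\to C_r^*(\Sigma/J)$ has kernel $\langle J\rangle$. Moreover, $J\mapsto\langle J\rangle$ is a bijection from the invariant ideals of $A$ onto the ideals $\mathcal J$ of $B$ with $E_e(\mathcal J)\subseteq\mathcal J$.*

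In [2], part (b) is stated under the additional hypothesis of (c).

**Proof.** (a) The formulas $(\check\rho(a)\xi)(h)=\rho(a)\xi(h)$ and $(\check v_g\xi)(h)=v_g\xi(g^{-1}h)$ define an equivariant representation on $X^G$. We have $T^i_g(a)=\langle\xi_i,\check\rho(a)\check v_g\eta_i\rangle$, which vanishes unless $g$ lies in the finite set $(\operatorname{supp}\xi_i)(\operatorname{supp}\eta_i)^{-1}$. So $M_i$ is the map given by the Theorem, and $\|M_i\|_{cb}\le K$. Convergence holds on each $au_g$, and hence on all of $B$ by the uniform bound.

(b) Exactness passes to C\*-subalgebras, which gives one direction. Conversely, suppose $A$ is exact. Let $q:C\to C/I$ be a quotient map of C\*-algebras, and let $w\in B\otimes_{\min}C$ satisfy $(\mathrm{id}\otimes q)(w)=0$.

The maps $E_g$ and $T^i_g$ are completely bounded, by their inner product formulas. So we may put
$$
w_{i,g}=(T^i_gE_g\otimes\mathrm{id})(w)\in A\otimes_{\min}C.
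$$
This element is killed by $\mathrm{id}\otimes q$, so it lies in $A\otimes_{\min}I$. Hence
$$
(M_i\otimes\mathrm{id})(w)=\sum_gw_{i,g}\,(u_g\otimes1)\in B\otimes_{\min}I .
$$
By (a), the maps $M_i\otimes\mathrm{id}$ are uniformly bounded and converge to the identity on elementary tensors. The left side therefore converges to $w$, and $w\in B\otimes_{\min}I$.

(c) We first check that each $T^i_g$ preserves every ideal of $A$.

- Under the approximation property, $T^i_g(a)=\sum_h\xi_i(h)^*\,a\,\alpha_g(\eta_i(g^{-1}h))$.
- If $\xi_i$ has central values, then $T^i_g(a)=a\,T^i_g(1)$.
- If $\eta_i$ has central values, then so does $\check v_g\eta_i$ by (i) and (iv), and $T^i_g(a)=T^i_g(1)\,a$.

For an invariant ideal $J$, the relations (2) show that $\langle J\rangle$ is the closed span of the sets $Ju_g$. It follows that
$$
\langle J\rangle=\{b\in B:E_g(b)\in J\text{ for all }g\}, \tag{5}
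$$
where $\subseteq$ holds by continuity of the $E_g$ and $\supseteq$ holds by (a). The canonical map $B\to C_r^*(\Sigma/J)$ reduces each Fourier coefficient modulo $J$. By Step 0 for $\Sigma/J$, its kernel is the right side of (5).

By (5), $E_e(\langle J\rangle)=J\subseteq\langle J\rangle$. So $J\mapsto\langle J\rangle$ is injective and takes values in the stated class.

Conversely, let $\mathcal J$ be an ideal of $B$ with $E_e(\mathcal J)\subseteq\mathcal J$. Then $J=\mathcal J\cap A$ is invariant and $\langle J\rangle\subseteq\mathcal J$. For $b\in\mathcal J$ we have $E_g(b)=E_e(bu_g^*)\in J$ for all $g$, so $b\in\langle J\rangle$ by (5). $\blacksquare$
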